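\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HS}{\mathcal{S}_2}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Lipschitz estimates for functions of singular values]{A short proof of the
Lipschitz estimates for the singular value functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, Carlsson and Perfekt found the sharp Hilbert--Schmidt Lipschitz
constants of the maps that apply a function to the singular values of an
operator. We derive their results from one identity, proved by expanding a
square. The same argument covers real and complex functions, in finite and
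infinite dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Consider a matrix $A=U\Sigma V^*$, written in its singular value decomposition,
and a function $f:\R_+\to\C$ on $\R_+=[0,\infty)$ with $f(0)=0$. The
\emph{singular value functional calculus} assigns to them the matrix
$f_s(A)=Uf(\Sigma)V^*$. Such maps are common in matrix optimization, singular
value thresholding being the standard example. Their stability is measured by
\begin{equation}\label{eq:lip}
\|f_s\|_{\Lip}=\sup_{A\neq B}\frac{\|f_s(A)-f_s(B)\|_2}{\|A-B\|_2},
\end{equation}
where $\|\cdot\|_2$ is the Frobenius, or Hilbert--Schmidt, norm. Bounds for
\eqref{eq:lip} are used, for instance, in the analysis of operator networks
\cite{ssz} and of the Muon optimizer \cite{lt}.

For the classical functional calculus of normal operators, the corresponding
constant is the Lipschitz constant $\|f\|_{\Lip}$ of the function itself; see
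Kittaneh \cite{kittaneh} and \cite[Section VII.5]{bhatia}. For singular values
the answer is due to Andersson, Carlsson and Perfekt \cite{acp}.

\begin{theorem}\label{main}
For every continuous $f:\R_+\to\C$ vanishing at $0$,
$$\|f\|_{\Lip}\leq\|f_s\|_{\Lip}\leq\sqrt2\,\|f\|_{\Lip}.$$
The first inequality is an equality when $f$ is real valued, and $\sqrt2$
cannot be replaced by a smaller constant in the second. This holds for matrices
of any fixed size, and for Hilbert--Schmidt operators.
\end{theorem}

The proof in \cite{acp} also gives the exact value of $\|f_s\|_{\Lip}$ for each
$f$. It determines the extreme points of the set of complex doubly
substochastic matrices, using the theorems of Birkhoff--von Neumann and
Minkowski, solves an extremal problem in two complex parameters to obtain
$\sqrt2$, and reaches infinite dimensions by approximation.

The shortest alternative that we know of goes through Hermitian dilations; see
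\cite[Lemma F.2]{yang} for real $f$. One extends $f$ to an odd function,
diagonalizes $\left(\begin{smallmatrix}0&A\\A^*&0\end{smallmatrix}\right)$ to
see that $f$ maps it to
$\left(\begin{smallmatrix}0&f_s(A)\\f_s(A^*)&0\end{smallmatrix}\right)$, and
invokes the classical estimate. For complex $f$ this also yields the bound with
$\sqrt2$ (compare the inequalities for $|A|$ in \cite{araki,kittaneh3}). It does
not yield the exact constant, since it estimates the two corners together.

We show that neither convexity nor dilation is needed. The classical estimate
is proved by expanding a norm in two eigenbases. After taking a square root of
the coefficients, that computation works just as well for singular vectors
(Lemma \ref{formula}). Theorem \ref{main} and the exact constant then follow by
comparing two sums term by term. Beyond the singular value decomposition, we use
only the inequalities of Cauchy--Schwarz and Bessel.

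Several ingredients come from \cite{acp}: the plan of writing both distances in
\eqref{eq:lip} as the same combination of scalar distances, the row and column
bounds \eqref{eq:rows}, the quantity \eqref{eq:lipc}, and in essence the example
for $\sqrt2$. What we add is the explicit formula \eqref{eq:formula} and its use
together with \eqref{eq:split}, which replace the convexity argument, the
approximation and the extremal problem.

\section{The singular value functional calculus}\label{s2}

Fix a separable complex Hilbert space $\mathcal H\neq\{0\}$, of finite or
infinite dimension, and write $(u\otimes v)h=\langle h,v\rangle u$. The
Hilbert--Schmidt operators on $\mathcal H$ form a Hilbert space $\HS$ with inner
product $\langle X,Y\rangle=\tr(Y^*X)$, in which
\begin{equation}\label{eq:rankone}
\langle u\otimes v,u'\otimes v'\rangle=\langle u,u'\rangle\langle v',v\rangle .
\end{equation}
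From now on, $A$ and $B$ in \eqref{eq:lip} range over $\HS$. We write their
singular value decompositions as
$$A=\sum_{m\geq1}a_m\,u_m\otimes v_m,\qquad
B=\sum_{n\geq1}b_n\,u'_n\otimes v'_n .$$
Here $a_m,b_n>0$, each of the four systems $(u_m)$, $(v_m)$, $(u'_n)$, $(v'_n)$
is orthonormal, and the sums may be finite or empty. For a continuous
$f:\R_+\to\C$ with $f(0)=0$, one sets
\begin{equation}\label{eq:def}
f_s(A)=\sum_{m\geq1}f(a_m)\,u_m\otimes v_m .
\end{equation}
This operator vanishes on $\ker A$ and equals $a^{-1}f(a)A$ on
$\ker(A^*A-a^2I)$ for $a>0$, so it does not depend on the chosen decomposition.
If $f$ is Lipschitz, then $|f(x)|\leq\|f\|_{\Lip}\,x$. Hence \eqref{eq:def} is
an orthogonal series converging in $\HS$, and
$\|f_s(A)\|_2^2=\sum_m|f(a_m)|^2$.

\section{A distance formula}\label{s3}

All the operator theory in the proof is contained in the next lemma. For
positive operators it is the familiar expansion with weights
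$|\langle u_m,u'_n\rangle|^2$, a discrete case of the joint distribution of
Connes \cite{connes}.

\begin{lemma}\label{formula}
Let $A,B\in\HS$, and put $a_0=b_0=0$. There are numbers $\gamma_{mn}\in\C$,
independent of $f$, such that
\begin{equation}\label{eq:formula}
\|f_s(A)-f_s(B)\|_2^2
=\sum_{m,n\geq0}\bigl|\gamma_{mn}f(a_m)-\overline{\gamma_{mn}}f(b_n)\bigr|^2
\end{equation}
for every Lipschitz function $f:\R_+\to\C$ with $f(0)=0$.
\end{lemma}

\begin{proof}
For $m,n\geq1$, let $\gamma_{mn}$ be either square root of
$\langle u_m,u'_n\rangle\langle v'_n,v_m\rangle$. The inequalities of
Cauchy--Schwarz and Bessel give
\begin{equation}\label{eq:rows}
\sum_{n\geq1}|\gamma_{mn}|^2\leq1\quad(m\geq1),\qquad
\sum_{m\geq1}|\gamma_{mn}|^2\leq1\quad(n\geq1).
\end{equation}
Choose $\gamma_{m0}$ and $\gamma_{0n}$ so that these sums equal $1$ once the
index $0$ is included, and let $\gamma_{00}=0$. Now expand the squares on the
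right of \eqref{eq:formula}. Since $f(a_0)=f(b_0)=0$, the result is
$$\sum_{m\geq1}|f(a_m)|^2+\sum_{n\geq1}|f(b_n)|^2
-2\re\sum_{m,n\geq1}\gamma_{mn}^2\,f(a_m)\overline{f(b_n)},$$
where the last series converges absolutely by \eqref{eq:rows} and
$2|zw|\leq|z|^2+|w|^2$. By \eqref{eq:rankone} and \eqref{eq:def}, this is
$\|f_s(A)\|_2^2+\|f_s(B)\|_2^2-2\re\langle f_s(A),f_s(B)\rangle$.
\end{proof}

\section{Lipschitz estimates}\label{s4}

In this section $f:\R_+\to\C$ is continuous and $f(0)=0$. Following \cite{acp},
let
\begin{equation}\label{eq:lipc}
\|f\|_{\Lip-\C}=\sup\left\{\frac{|f(x)-cf(y)|}{|x-cy|}:\
x,y\geq0,\ |c|=1,\ x\neq cy\right\}.
\end{equation}
Writing $c=\bar\gamma/\gamma$, we see that this is the least constant $C$ for
which
\begin{equation}\label{eq:scalar}
|\gamma f(x)-\bar\gamma f(y)|\leq C\,|\gamma x-\bar\gamma y|,
\qquad x,y\geq0,\quad\gamma\in\C .
\end{equation}

\begin{proposition}\label{scalar}
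We have $\|f\|_{\Lip}\leq\|f\|_{\Lip-\C}\leq\sqrt2\,\|f\|_{\Lip}$, with equality
on the left if $f$ is real valued. There is an $f$ with $\|f\|_{\Lip}=1$ and
$\|f\|_{\Lip-\C}=\sqrt2$.
\end{proposition}

\begin{proof}
The choice $c=1$ gives the first inequality, so assume that
$L=\|f\|_{\Lip}<\infty$. As $f(0)=0$, we have $|f(x)\pm f(y)|\leq L|x\pm y|$ for
both signs. If $\gamma=p+iq$ with $p,q$ real, then
\begin{equation}\label{eq:split}
\gamma f(x)-\bar\gamma f(y)=p\bigl(f(x)-f(y)\bigr)+iq\bigl(f(x)+f(y)\bigr).
\end{equation}
The squared moduli of the two terms on the right add up to at most
$$L^2\bigl(p^2(x-y)^2+q^2(x+y)^2\bigr)=L^2|\gamma x-\bar\gamma y|^2 .$$
For real $f$ the two terms are perpendicular, so \eqref{eq:scalar} holds with
$C=L$. In general $|z+w|^2\leq2(|z|^2+|w|^2)$, so it holds with $C=\sqrt2L$.

For the last claim, let $f(x)=x$ for $x\leq1$ and $f(x)=1+i(x-1)$ for $x\geq1$.
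Then $\|f\|_{\Lip}=1$, and for $x=1+t$, $y=1$, $c=e^{-it}$ the quotient in
\eqref{eq:lipc} is
\[
\frac{|1+it-e^{-it}|}{|1+t-e^{-it}|}\longrightarrow
\frac{|2i|}{|1+i|}=\sqrt2,\qquad t\to0^+.\qedhere
\]
\end{proof}

It remains to identify \eqref{eq:lip} with \eqref{eq:lipc}, which is
\cite[Theorem 4.2]{acp}.

\begin{theorem}\label{exact}
Whatever the dimension of $\mathcal H$, we have
$\|f_s\|_{\Lip}=\|f\|_{\Lip-\C}$.
\end{theorem}

\begin{proof}
Let $P$ be an orthogonal projection of rank one. The operators $A=xP$ and
$B=cyP$ satisfy $f_s(A)-f_s(B)=(f(x)-cf(y))P$, whence
$\|f_s\|_{\Lip}\geq\|f\|_{\Lip-\C}$.

Conversely, suppose that $C=\|f\|_{\Lip-\C}$ is finite, so that $f$ is
Lipschitz. Use Lemma \ref{formula} for $f$, estimate each term by
\eqref{eq:scalar}, and use the lemma again for the function $x\mapsto x$:
\[
\|f_s(A)-f_s(B)\|_2^2
\leq C^2\sum_{m,n\geq0}\bigl|\gamma_{mn}a_m-\overline{\gamma_{mn}}\,b_n\bigr|^2
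=C^2\|A-B\|_2^2 .\qedhere
\]
\end{proof}

Proposition \ref{scalar} and Theorem \ref{exact} together prove Theorem
\ref{main}.

\begin{thebibliography}{10}

\bibitem{acp}
F.~Andersson, M.~Carlsson and K.-M.~Perfekt,
\emph{Operator-Lipschitz estimates for the singular value functional calculus},
Proc. Amer. Math. Soc. \textbf{144} (2016), 1867--1875. Numbering as in
arXiv:1503.05023.

\bibitem{araki}
H.~Araki and S.~Yamagami,
\emph{An inequality for Hilbert--Schmidt norm},
Comm. Math. Phys. \textbf{81} (1981), 89--96.

\bibitem{bhatia}
R.~Bhatia, \emph{Matrix Analysis},
Graduate Texts in Mathematics 169, Springer, 1997.

\bibitem{connes}
A.~Connes, \emph{Classification of injective factors},
Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{kittaneh}
F.~Kittaneh, \emph{On Lipschitz functions of normal operators},
Proc. Amer. Math. Soc. \textbf{94} (1985), 416--418.

\bibitem{kittaneh3}
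F.~Kittaneh, \emph{Inequalities for the Schatten $p$-norm. III},
Comm. Math. Phys. \textbf{104} (1986), 307--310.

\bibitem{lt}
M.~Li and T.~Tsuchiya,
\emph{Muon with finite Newton--Schulz: the smoothing benefit in nonsmooth
nonconvex optimization}, arXiv:2608.26288 (2026).

\bibitem{ssz}
C.~Schwab, A.~Stein and J.~Zech,
\emph{Deep operator network approximation rates for Lipschitz operators},
arXiv:2307.09835 (2023).

\bibitem{yang}
T.-H.~Yang,
\emph{Modular commutator as a robust topological invariant and approximate
Markovianity}, arXiv:2609.09019 (2026).

\end{thebibliography}

\end{document}
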